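\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\newcommand{\utr}{\operatorname{\underline{tr}}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\begin{center}
\Large\textbf{A short proof that periodic Hartree-Fock minimizers\\ have no partly filled Fermi level}
\end{center}

\begin{center}
\it Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ghimenti and Lewin (\textit{Calc. Var. Partial Differential Equations} \textbf{35} (2009), 39--56) showed that every minimizer of the Hartree-Fock energy of a crystal is a spectral projector of its own mean-field operator. We give a short proof of their theorem. It rests on the positivity of the exchange term and on the triangle inequality, and it uses no regularity of any object with respect to the quasi-momentum.
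\end{abstract}

\section{Introduction}

Hartree-Fock theory describes electrons by a density matrix, that is, an operator $0\le\gamma\le1$ on $L^2(\R^3)$, and assigns to it an energy which is quadratic in $\gamma$. This note concerns the structure of the minimizers when the electrons form part of an infinite crystal.

For a molecule the picture is classical. Minimizers are projectors by Lieb's variational principle \cite{Lieb}. Bach, Lieb, Loss and Solovej \cite{BLLS} proved moreover that the highest occupied eigenspace of the mean-field operator $H_\gamma$ is full: otherwise one could move an electron inside that eigenspace and lower the energy.

The periodic model is due to Catto, Le~Bris and Lions \cite{CLL}, who proved that it has a minimizer. Ghimenti and Lewin \cite{GL} then showed that every minimizer satisfies
\begin{equation}\label{eq:intro}
\gamma=\chi_{(-\infty,\mu)}(H_\gamma)\qquad\text{or}\qquad\gamma=\chi_{(-\infty,\mu]}(H_\gamma)
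\end{equation}
for some $\mu\in\R$, where $\chi_I$ is the indicator function of $I$. Without the exchange term this had been obtained by Canc\`es, Deleurence and Lewin \cite{CDL}, using the fact that periodic Schr\"odinger operators have no eigenvalues \cite{Thomas}. That fact does not cover the nonlocal exchange operator, so one has to allow for a flat band at the energy $\mu$.

The proof in \cite{GL} transfers charge between two points of the Brillouin zone inside such a band. To make this possible, it establishes the H\"older continuity in the quasi-momentum $\xi$ of the exchange operator, the resolvent, the eigenvalues and the spectral projectors. It then builds continuous families of eigenfunctions by means of Lusin's theorem, with two cases according to the occupation numbers, and computes the limiting behavior of the second variation. Catto and Meng \cite{CM} adapted this strategy to the Dirac-Fock model.

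We keep from \cite{GL} the idea of testing the second variation inside the Fermi level and of exploiting the singularity $|\xi-\xi'|^{-2}$ of the exchange term. The difference lies in the perturbation and in the way it is estimated. We remove charge in proportion to the whole occupied part of the level, and we add it in proportion to the whole vacant part, cut off to one small cube of the Brillouin zone. Both pieces are non-negative operators, and for such operators the exchange energy is a sum of non-negative terms. A single term of that sum gives the lower bound we need, provided the cube is well chosen, and the triangle inequality supplies such a cube. No continuity in $\xi$, no selection of eigenfunctions and no distinction of cases is required.

\section{Model and main result}

We work in the setting of \cite{GL}: spinless electrons, and a point nucleus of charge $Z>0$ at every site of $\Z^3$.

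\subsection{Notation}

Let $\Gamma=[-1/2,1/2)^3$ and $\Gamma^*=[-\pi,\pi)^3$, and write $\fint d\xi$ for $(2\pi)^{-3}\int_{\Gamma^*}d\xi$. The norm of $L^q(\Gamma)$ is $\|\cdot\|_q$, the operator norm is $\|\cdot\|$, and the Hilbert-Schmidt norm is $\|\cdot\|_{\HS}$. For $p\in\R^3$, $e_p$ is the unitary operator of multiplication by $e^{ip\cdot x}$ on $L^2(\Gamma)$.

An operator $\beta$ on $L^2(\R^3)$ is \emph{periodic} if it commutes with the translations of $\Z^3$. Its Bloch fibers $\beta_\xi$ act on the spaces $L^2_\xi$ of functions $u\in L^2_{\rm loc}(\R^3)$ with $u(x+k)=e^{i\xi\cdot k}u(x)$ for $k\in\Z^3$. Order relations and the functional calculus can be read fiber by fiber \cite[Section XIII.16]{RS}. We identify each $L^2_\xi$ with $L^2(\Gamma)$ by restriction, so that $\beta_\xi$ is $2\pi\Z^3$-periodic in $\xi$. We put $H^s_\xi=L^2_\xi\cap H^s_{\rm loc}(\R^3)$ and denote the trace per cell by
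\[
\utr\beta=\fint\tr\beta_\xi\,d\xi .
\]

The Coulomb interaction enters through the two functions
\begin{equation}\label{eq:GW}
G(z)=h+\sum_{k\in2\pi\Z^3\setminus\{0\}}\frac{4\pi}{|k|^2}e^{-ik\cdot z},
\qquad
W(\eta,z)=\sum_{p\in\eta+2\pi\Z^3}\frac{4\pi}{|p|^2}e^{-ip\cdot z},
\end{equation}
where $\eta\notin2\pi\Z^3$ and the constant $h>0$ is fixed by $\min G=0$. Both series converge in $L^2_{\rm loc}$ with respect to $z$. The second is the Fourier expansion of the lattice sum $\sum_{k\in\Z^3}e^{ik\cdot\eta}|z+k|^{-1}$. Note that $G$ is even and non-negative, and that $\overline{W(\eta,z)}=W(-\eta,z)$. We set
\[
(f*G)(x)=\int_\Gamma G(x-y)f(y)\,dy,\qquad D(f,g)=\int_\Gamma(f*G)\,g .
\]

\subsection{The periodic Hartree-Fock functional}

Let $\cK$ be the cone of bounded periodic operators $\beta\ge0$ such that
\[
T(\beta):=\fint\tr\big((1-\Delta_\xi)^{1/2}\beta_\xi(1-\Delta_\xi)^{1/2}\big)\,d\xi<\infty .
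\]
The admissible states form the convex set
\[
\cP^Z_{\rm per}=\{\gamma\in\cK\ :\ \gamma\le1,\ \utr\gamma=Z\}.
\]
A trace-class operator $b=\sum_in_i|v_i\rangle\langle v_i|\ge0$ on $L^2(\Gamma)$ has a density $\rho_b=\sum_in_i|v_i|^2$ and a kernel $b(x,y)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
|b(x,y)|^2\le\rho_b(x)\rho_b(y).
\end{equation}
The density of $\beta\in\cK$ is $\rho_\beta=\fint\rho_{\beta_\xi}\,d\xi$. The energy per cell is
\begin{equation}\label{eq:energy}
\cE(\gamma)=\utr\Big(-\frac\Delta2\gamma\Big)-Z\int_\Gamma G\rho_\gamma+\frac12D(\rho_\gamma,\rho_\gamma)-\frac12X(\gamma,\gamma),
\end{equation}
with the exchange term
\[
X(\alpha,\beta)=\fint d\xi\fint d\xi'\iint_{\Gamma\times\Gamma}\alpha_\xi(x,y)\,W(\xi-\xi',x-y)\,\overline{\beta_{\xi'}(x,y)}\,dx\,dy .
\]
Traces against unbounded operators are meant in the sense of quadratic forms. So is the $\xi'$-integral in the kernel of the exchange operator $K_\beta$,
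\begin{equation}\label{eq:K}
(K_\beta)_\xi(x,y)=\fint W(\xi'-\xi,x-y)\,\beta_{\xi'}(x,y)\,d\xi' .
\end{equation}
Step 1 below shows that all these objects are well defined on $\cK$.

\subsection{Existence and properties of minimizers}

We recall the existence result for context. It plays no role in the proof.

\begin{thm}[Existence {\cite[Theorem 2.3]{CLL}}]
For every $Z>0$, the functional $\cE$ attains its infimum on $\cP^Z_{\rm per}$.
\end{thm}

The result that we reprove is Theorem 2 of \cite{GL}.

\begin{thm}[Ghimenti-Lewin]\label{thm:main}
Let $Z>0$, let $\gamma$ be any minimizer of $\cE$ on $\cP^Z_{\rm per}$, and let\footnote{The factor $1/2$ is omitted in the statement in the arXiv version of \cite{GL}. It is present in the energy and in the proof given there.}
\[
H_\gamma=-\frac\Delta2-ZG+\rho_\gamma*G-K_\gamma .
\]
Then there are $\mu\in\R$ and $\epsilon\in\{0,1\}$ such that
\[
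\gamma=\chi_{(-\infty,\mu)}(H_\gamma)+\epsilon\,\chi_{\{\mu\}}(H_\gamma).
\]
In particular, $\gamma$ is a projector.
\end{thm}

\begin{remark}
The proof uses only that the nuclear potential is real, periodic and locally square integrable. It therefore covers smeared nuclei without change.
\end{remark}

Steps 1 and 2 below define $H_\gamma$ and locate the Fermi level, and Step 3 contains the new argument. The expansion \eqref{eq:w} in Step 1 is the usual plane-wave form of the exchange energy (see, e.g., \cite{GB}). Bounds on $K_\beta$ were obtained earlier in \cite{GL,CMPS}, and the average $M(\beta)$ appears in \cite{GL} as $\tilde\gamma$. Step 2 is the bathtub argument of \cite[Appendix]{CDL}. We prove all of this in full.

\section{Proof of Theorem \ref{thm:main}}

\subsubsection*{Step 1. \textit{Positivity of the exchange term.}}

Since $H^1(\Gamma)$ embeds compactly in $L^4(\Gamma)$, for each $\kappa>0$ we have
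\begin{equation}\label{eq:Sob}
\|u\|_4^2\le\kappa\|\nabla u\|_2^2+C_\kappa\|u\|_2^2,\qquad u\in H^1(\Gamma).
\end{equation}
Let $\beta\in\cK$. Applying \eqref{eq:Sob} to the eigenfunctions of $\beta_\xi$, we find that $\rho_{\beta_\xi}\in L^2(\Gamma)$ for almost every $\xi$, and that
\begin{equation}\label{eq:pot}
\|\rho_\beta*G\|_\infty\le\|G\|_2\|\rho_\beta\|_2\le C_0\,T(\beta)
\end{equation}
with a universal constant $C_0$. We also associate with $\beta$ the trace-class operator
\[
M(\beta)=\fint e_\xi^*\beta_\xi e_\xi\,d\xi
\]
on $L^2(\Gamma)$. It is linear in $\beta$, and $\tr M(\beta)=\utr\beta$.

\begin{lemma}\label{lem:X}
Let $\alpha,\beta\in\cK$.
\begin{enumerate}
\item[\rm(i)] The operator $K_\beta$ is bounded, and $X(\alpha,\beta)=X(\beta,\alpha)=\utr(K_\beta\alpha)\ge0$.
\item[\rm(ii)] If $\beta_\xi$ vanishes on $\Gamma^*$ outside a set of diameter at most $d$, then
\[
X(\beta,\beta)\ge\frac{4\pi}{d^2}\,\|M(\beta)\|_{\HS}^2 .
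\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b\ge0$ be trace-class operators with densities in $L^2(\Gamma)$. By \eqref{eq:CS}, the product $a(x,y)\overline{b(x,y)}$ lies in $L^2(\Gamma\times\Gamma)$, so the series \eqref{eq:GW} can be integrated against it term by term:
\begin{equation}\label{eq:w}
\begin{split}
w_\eta(a,b)&:=\iint_{\Gamma\times\Gamma}a(x,y)\,W(\eta,x-y)\,\overline{b(x,y)}\,dx\,dy\\
&\phantom{:}=\sum_{p\in\eta+2\pi\Z^3}\frac{4\pi}{|p|^2}\tr\big(a\,e_p\,b\,e_p^*\big).
\end{split}
\end{equation}
Each trace is that of a product of two non-negative operators, so \emph{every term is non-negative}. By definition, for $u\in H^1_\xi$,
\begin{align*}
X(\alpha,\beta)&=\fint\!\!\fint w_{\xi-\xi'}(\alpha_\xi,\beta_{\xi'})\,d\xi\,d\xi',\\
\langle u,(K_\beta)_\xi u\rangle&=\fint w_{\xi-\xi'}\big(|u\rangle\langle u|,\beta_{\xi'}\big)\,d\xi' .
\end{align*}

(i) Let $\eta\in\Gamma^*\setminus\{0\}$. The term $p=\eta$ in \eqref{eq:w} is at most $4\pi|\eta|^{-2}\|b\|\tr a$. For $k\in2\pi\Z^3\setminus\{0\}$ we have $|\eta+k|\ge|k|/2$. As the traces are non-negative and $h>0$, the other terms add up to at most
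\[
4\iint_{\Gamma\times\Gamma}a(x,y)\,e^{-i\eta\cdot(x-y)}G(x-y)\,\overline{b(x,y)}\,dx\,dy\le4D(\rho_a,\rho_b).
\]
Here we used $2|a(x,y)b(x,y)|\le\rho_a(x)\rho_b(y)+\rho_a(y)\rho_b(x)$, a consequence of \eqref{eq:CS}. Now take $a=|u\rangle\langle u|$ and $b=\beta_{\xi-\eta}$, and average over $\eta\in\Gamma^*$. By periodicity this gives
\[
0\le(K_\beta)_\xi\le\|\beta\|\fint\frac{4\pi}{|\eta|^2}\,d\eta+4\rho_\beta*G ,
\]
so $K_\beta$ is bounded by \eqref{eq:pot}. Expanding $\alpha_\xi$ in its eigenfunctions and using Tonelli's theorem, we get $X(\alpha,\beta)=\utr(K_\beta\alpha)\ge0$. The symmetry of $X$ follows from $w_\eta(a,b)=w_{-\eta}(b,a)$.

(ii) In $w_{\xi-\xi'}(\beta_\xi,\beta_{\xi'})$, keep only the term $p=\xi-\xi'$. Since $e_p=e_\xi e_{\xi'}^*$, and $|p|\le d$ whenever this term is not zero,
\[
X(\beta,\beta)\ge\frac{4\pi}{d^2}\fint\!\!\fint\tr\big((e_\xi^*\beta_\xi e_\xi)(e_{\xi'}^*\beta_{\xi'}e_{\xi'})\big)\,d\xi\,d\xi'=\frac{4\pi}{d^2}\|M(\beta)\|_{\HS}^2 .\qedhere
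\]
\end{proof}

\subsubsection*{Step 2. \textit{The Fermi level.}}

Fix a minimizer $\gamma$ and write $H=H_\gamma$. The operators $\rho_\gamma*G$ and $K_\gamma$ are bounded, and $G\in L^2(\Gamma)$. By the Kato-Rellich theorem, each fiber $H_\xi$ is self-adjoint on $H^2_\xi$, with form domain $H^1_\xi$. From $\int_\Gamma G|u|^2\le\|G\|_2\|u\|_4^2$ and \eqref{eq:Sob} we obtain
\begin{equation}\label{eq:coercive}
H_\xi\ge\tfrac14(1-\Delta_\xi)-c
\end{equation}
with $c$ independent of $\xi$. By the min-max principle, $H_\xi$ has discrete spectrum, and its number of eigenvalues in $(-\infty,s]$ is bounded uniformly in $\xi$ for each $s\in\R$. Hence $N(s)=\utr\chi_{(-\infty,s]}(H)$ is finite. The function $N$ is non-decreasing and right-continuous, vanishes for $s<-c$, and tends to $+\infty$ as $s\to+\infty$. Define
\[
\mu=\min\{s:N(s)\ge Z\},\qquad P=\chi_{(-\infty,\mu)}(H),\qquad\Pi=\chi_{\{\mu\}}(H),
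\]
so that $\utr P\le Z\le\utr(P+\Pi)$. By \eqref{eq:coercive}, every bounded periodic $\beta\ge0$ with range in that of $P+\Pi$ belongs to $\cK$ and satisfies
\begin{equation}\label{eq:kin}
T(\beta)\le4(\mu+c)\utr\beta .
\end{equation}

Let $R$ be a difference of two elements of $\cK$ such that $\gamma+tR\in\cP^Z_{\rm per}$ for small $t>0$. For these $t$, minimality and Lemma \ref{lem:X}(i) give
\begin{equation}\label{eq:var}
0\le\cE(\gamma+tR)-\cE(\gamma)=t\utr(HR)+\frac{t^2}2\big(D(\rho_R,\rho_R)-X(R,R)\big).
\end{equation}
In particular $\utr(HR)\ge0$. Choose $\theta\in[0,1]$ with $\utr(P+\theta\Pi)=Z$, and apply this to $R=P+\theta\Pi-\gamma$. Since $\utr R=0$, we get $\utr((H-\mu)R)\ge0$. On the other hand, if $(\phi_j)$ is any orthonormal eigenbasis of $H_\xi$, with eigenvalues $\lambda_j$, then for almost every $\xi$
\begin{multline*}
-\tr\big((H_\xi-\mu)R_\xi\big)=\sum_{\lambda_j<\mu}(\mu-\lambda_j)\langle\phi_j,(1-\gamma_\xi)\phi_j\rangle\\
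+\sum_{\lambda_j>\mu}(\lambda_j-\mu)\langle\phi_j,\gamma_\xi\phi_j\rangle .
\end{multline*}
All terms on the right are non-negative, so they all vanish for almost every $\xi$. As $0\le\gamma_\xi\le1$, this means $\gamma_\xi\phi_j=\phi_j$ when $\lambda_j<\mu$ and $\gamma_\xi\phi_j=0$ when $\lambda_j>\mu$. Therefore
\[
\gamma=P+\delta\qquad\text{with}\qquad0\le\delta\le\Pi .
\]

\subsubsection*{Step 3. \textit{The Fermi level cannot be partly filled.}}

Suppose that $\delta\ne0$ and $\delta\ne\Pi$. We normalize the vacant and the occupied parts of the level:
\[
A=\frac{\Pi-\delta}{\utr(\Pi-\delta)},\qquad B=\frac{\delta}{\utr\delta}.
\]
Given $d>0$, partition $\Gamma^*$ into finitely many cubes $Q$ of diameter at most $d$. Let $m_Q=\fint\chi_Q(\xi)\tr A_\xi\,d\xi$, discard the cubes with $m_Q=0$, and define $A_Q\in\cK$ by
\[
(A_Q)_\xi=m_Q^{-1}\chi_Q(\xi)A_\xi,\qquad\xi\in\Gamma^* .
\]
Then $\utr A_Q=1$, and $M(A)=\sum_Qm_QM(A_Q)$ is a convex combination. By the triangle inequality, at least one cube satisfies $\|M(A_Q)\|_{\HS}\ge\|M(A)\|_{\HS}$. We fix such a cube. Lemma \ref{lem:X}(ii) yields
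\begin{equation}\label{eq:lower}
X(A_Q,A_Q)\ge\frac{4\pi}{d^2}\|M(A)\|_{\HS}^2 .
\end{equation}

Now take $R=A_Q-B$, which has $\utr R=0$. For small $t>0$ we have $tA_Q\le\Pi-\delta$ and $tB\le\delta$. Thus $0\le\delta+tR\le\Pi$, and $\gamma+tR\in\cP^Z_{\rm per}$. Since $R=\Pi R\Pi$, the linear term of \eqref{eq:var} is $\utr(HR)=\mu\utr R=0$, and we are left with $X(R,R)\le D(\rho_R,\rho_R)$. Expand both sides and use $X(B,B)\ge0$ and $D(\rho_{A_Q},\rho_B)\ge0$. We obtain
\begin{equation}\label{eq:upper}
\begin{split}
X(A_Q,A_Q)&\le2X(A_Q,B)+D(\rho_{A_Q},\rho_{A_Q})+D(\rho_B,\rho_B)\\
&\le2\|K_B\|+8C_0(\mu+c),
\end{split}
\end{equation}
where the second line follows from Lemma \ref{lem:X}(i), \eqref{eq:pot}, \eqref{eq:kin} and $\utr A_Q=\utr B=1$.

Neither $A$ nor $B$ depends on $d$, and $M(A)\ne0$ because its trace is $1$. So \eqref{eq:lower} and \eqref{eq:upper} contradict each other when $d$ is small. Hence $\delta=0$ or $\delta=\Pi$, and Theorem \ref{thm:main} is proved.\qed

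\begin{thebibliography}{10}

\bibitem{BLLS}
V.~Bach, E.~H. Lieb, M.~Loss, and J.~P. Solovej, \emph{There are no unfilled shells in unrestricted Hartree-Fock theory}, Phys. Rev. Lett. \textbf{72} (1994), 2981--2983.

\bibitem{CDL}
\'E.~Canc\`es, A.~Deleurence, and M.~Lewin, \emph{A new approach to the modeling of local defects in crystals: the reduced Hartree-Fock case}, Comm. Math. Phys. \textbf{281} (2008), 129--177.

\bibitem{CLL}
I.~Catto, C.~Le~Bris, and P.-L. Lions, \emph{On the thermodynamic limit for Hartree-Fock type models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 687--760.

\bibitem{CM}
I.~Catto and L.~Meng, \emph{Properties of periodic Dirac-Fock functional and minimizers}, arXiv:2307.09088.

\bibitem{CMPS}
I.~Catto, L.~Meng, \'E.~Paturel, and \'E.~S\'er\'e, \emph{Existence of minimizers for the Dirac-Fock model of crystals}, arXiv:2212.01142.

\bibitem{GL}
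M.~Ghimenti and M.~Lewin, \emph{Properties of periodic Hartree-Fock minimizers}, Calc. Var. Partial Differential Equations \textbf{35} (2009), 39--56; arXiv:0803.3269.

\bibitem{GB}
F.~Gygi and A.~Baldereschi, \emph{Self-consistent Hartree-Fock and screened-exchange calculations in solids: application to silicon}, Phys. Rev. B \textbf{34} (1986), 4405--4408.

\bibitem{Lieb}
E.~H. Lieb, \emph{Variational principle for many-fermion systems}, Phys. Rev. Lett. \textbf{46} (1981), 457--459.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, New York, 1978.

\bibitem{Thomas}
L.~E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

\end{thebibliography}

\end{document}
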